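\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\al}{\alpha}

\title{A sharp bound for linear subspaces in cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a cubic of slice rank $r$ over an algebraically closed field of characteristic zero, whose linear sections of codimension $r-1$ are reduced. We prove that the linear subspaces of codimension $r$ in the hypersurface $f=0$ meet in codimension $\le\binom{r+2}{2}$, which is optimal for every $r$. Over any field, we obtain the same bound if these subspaces are connected in codimension one, or if $r=3$.
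\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a cubic form in $n$ variables over a field $\k$. Its slice rank $r$ is the least dimension of a space $P$ of linear forms with $f\in(P)$. Let $\PP_f$ be the set of all such spaces of dimension $r$, and put
$$L_f:=\sum_{P\in\PP_f}P.$$
The linear subspaces of codimension $r$ in the hypersurface $f=0$ then meet in codimension $\dim L_f$. Let $c(r)$ be the maximum of $\dim L_f$ over all cubics of slice rank $r$.

Kazhdan and Polishchuk \cite{KP} showed that $c(r)=O(r^4)$ and $c(2)=6$. Polishchuk and Wang \cite{PW} proved that
$$\binom{r+2}{2}\le c(r)\le r^2+\frac{(r+1)^2}{4}+r,\qquad 10\le c(3)\le 12 .$$
Our main result is that their lower bound is the exact answer for cubics with no non-reduced linear section of codimension $r-1$.

\medskip\noindent
{\bf Theorem A}. {\it Let $\k$ be algebraically closed of characteristic $0$, and let $f$ be a cubic of slice rank $r$. Assume that
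\begin{equation}\tag{R}
f\notin(\ell_1,\ldots,\ell_{r-1},\ell_r^2)\quad\text{for all linear forms }\ell_1,\ldots,\ell_r .
\end{equation}
Then $\dim L_f\le\binom{r+2}{2}$.}

\medskip

The first step is the following result, which needs neither (R) nor any assumption on the field.

\medskip\noindent
{\bf Theorem B}. {\it Let $f$ be a cubic of slice rank $r$ over any field. Assume that there are $P_0,\ldots,P_t\in\PP_f$ with $\dim(P_0\cap\ldots\cap P_i)=r-i$ for all $i$ and $P_0\cap\ldots\cap P_t=\bigcap_{P\in\PP_f}P$. Then $\dim L_f\le\binom{r+2}{2}$.}

\medskip

The hypothesis holds, for instance, if any two elements of $\PP_f$ are joined by a sequence in $\PP_f$ whose consecutive terms meet in codimension one. Both theorems are sharp for every $r$ (see Section \ref{sharp-sec}). We also determine the first value left open in \cite{PW}: over any field,
$$c(3)=10$$
(Theorem \ref{rk3-thm}). It is natural to expect that $c(r)=\binom{r+2}{2}$ for all $r$, but we have not been able to remove (R) from Theorem A. With no hypothesis we only get the elementary estimate $c(r)\le\binom{r+2}{2}+r-1$ (Proposition \ref{easy-prop}).

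The number $\binom{r+2}{2}$ also occurs in the conjecture of Szemer\'edi and Petruska on $3$-uniform hypergraphs, proved asymptotically by K\'ezdy and Lehel \cite{KL}, and in a theorem of Gy\'arf\'as and Lehel \cite{GL} on $\tau$-critical graphs. We borrow several ideas from that area. Lemma \ref{ex-lem} is a linear form of Hajnal's exchange argument \cite{H}. Restriction to a generic subspace is the method of Lov\'asz \cite{L} for set-pair inequalities, and Lemma \ref{block-lem} is a variant of his theorem on generic hyperplane sections.

\section{Chains of linear subspaces}

\subsection{Setup}

In this section $\k$ is arbitrary. Put $V=\k^n$ and $\al=n-r$. Adding a variable, we may assume that $\al\ge1$. A subspace is {\it isotropic} if $f$ restricts to the zero polynomial on it. Isotropic subspaces of the maximal dimension $\al$ will be called {\it planes}, and sums of planes {\it flats}. Two planes are {\it adjacent} if they meet in dimension $\al-1$. A plane $A$ is {\it attached} to a subspace $S$ if $\dim(S+A)/S=1$.

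Let $I(S)$ be the intersection of the planes contained in $S$, and let $\kappa=\al-\dim I(V)$. Then $\dim L_f=r+\kappa$, so our goal is
\begin{equation}\label{goal}
\kappa\le\binom{r+1}{2}+1 .
\end{equation}
Restricting $f$ to the sum of all planes preserves $\kappa$ and the hypotheses of both theorems, and does not increase $r$. So we assume that $V$ is a flat and $r\ge1$.

Subspaces are defined over $\k$ unless they are built from generic ones, in which case we tacitly extend scalars. Fix a generic subspace $U\sub V$ of dimension $r+1$. For $\dim S\ge\al$ put
$$\ov S=S\cap U,\qquad m(S)=\dim\ov S=\dim S-\al+1 .$$
For a plane $A$, let $p_A$ be a vector spanning $\ov A$. Evaluation at generic vectors shows that the restriction of a space $Q$ of forms to a generic $t$-dimensional subspace has rank $\ge\min(t,\dim Q)$.

Put $q_v=\partial_vf$, so that $f(x+v)=f(x)+q_v(x)+q_x(v)+f(v)$. The polar form $q_v(x,y)$ is symmetric in $v,x,y$. For isotropic $K$ put
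$$E(K)=\{x\in V \ |\ q_x|_K=0\}.$$
This subspace contains every plane containing $K$. For $v\in K$, the quadric $q_v|_{E(K)}$ is invariant under translation by $K$.

Let $K(S)$ be the vertex of $f|_S$, i.e., the space of $v\in S$ such that $f(x+tv)=f(x)$ identically on $S$. Adding $K(S)$ to an isotropic subspace of $S$ keeps it isotropic, so $K(S)\sub I(S)$. Also $S\sub E(K(S))$. If $K$ is isotropic and $K\sub S\sub E(K)$, then $K\cap K(S)=\{v\in K\ |\ q_v|_S=0\}$.

\subsection{Some lemmas}

For an isotropic $K$ and a plane $A$, put
$$B_A=K+(A\cap E(K)),\qquad c_A=\dim\frac{A}{A\cap E(K)},\qquad b_A=\dim\frac{K}{K\cap A}-c_A .$$
Then $\dim B_A=\al+b_A$, and $q_v|_{B_A}=0$ for $v\in K\cap A$.

\begin{lemma}\label{ex-lem}
Let $K\cap A\sub K'\sub K$. If all $q_v$, $v\in K'$, vanish on a subspace $W\sub A\cap E(K)$, then $\dim K'/(K\cap A)\le\dim A/W$.
\end{lemma}

\begin{proof}
The subspace $K'+W$ is isotropic, so its dimension is $\le\al$.
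\end{proof}

\begin{prop}\label{easy-prop}
One always has $\kappa\le\binom{r+1}{2}+r$.
\end{prop}

\begin{proof}
Let $U_0$ be generic of dimension $r$, and let $A_1,\ldots,A_s$ be planes with intersection $I(V)$. The space $Z=\{v\in A_1\ |\ q_v|_{U_0}=0\}$ has codimension $\le\binom{r+1}{2}$ in $A_1$. Take $K=A_1\cap\ldots\cap A_{j-1}$ and $A=A_j$. By Lemma \ref{ex-lem}, the map $v\mapsto q_v|_{B_A}$ on $K$ has rank $\ge b_A$, and this remains true after restriction to $U_0\cap B_A$. Hence $Z\cap K\cap A$ has codimension $\le c_A$ in $Z\cap K$. Since $E(K\cap A)\supset E(K)+A$, the numbers $c_A$ add up to at most $r$.
\end{proof}

\begin{lemma}\label{hinge-lem}
Let $K\sub K(S)$, and let $A\not\supset K$ be a plane attached to $S$. Then $K\cap A$ is a hyperplane in $K$, and $A'=K+(A\cap S)$ is a plane. If $A\sub E(K)$, then on $B=A+K$ we have
$$f=xyz,\qquad q_v=z(v)\,xy\quad(v\in K),$$
where $A=\{z=0\}$, $A'=\{x=0\}$, and $A''=\{y=0\}$ is a plane containing $K$.
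\end{lemma}

\begin{proof}
The first assertions hold because $K+(A\cap S)$ is isotropic. If $A\sub E(K)$ and $v\in K\setminus A$, then $f(a+tv)=tq_v(a)$ for $a\in A$. The quadric $q_v|_A$ is nonzero and vanishes on the hyperplane $A\cap S$.
\end{proof}

When $A\sub E(K)$, we call $B$, with the above notation, a {\it hinge} of $(S,K)$. Condition (R) implies that $A''\ne A'$.

\begin{lemma}\label{two-lem}
If $H$ is a hyperplane, $K\sub K(H)$ and $E(K)\neq V$, then $K\cap I(V)$ has codimension $\le2$ in $K$.
\end{lemma}

\begin{proof}
For $e\notin H$ the quadric $q_e|_K$ is nonzero, and independent of $e$ up to a scalar. For each plane $A\not\sub H$, the space $K\cap A$ is a hyperplane on which it vanishes.
\end{proof}

\begin{definition}
For a flat $S$ with $m=m(S)$, define $G(S)$ by
$$\al-\dim K(S)=\binom{m+1}{2}-1-G(S).$$
Thus $G=0$ for a plane. A plane attached to $S$ is {\it gaining} if it lies in $E(I(S))$. A flat is {\it stuck} if it has no gaining planes.
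\end{definition}

\begin{lemma}\label{G-lem}
If $A$ is attached to a flat $S$, then $G(S+A)\ge G(S)$, with strict inequality if $A$ is gaining.
\end{lemma}

\begin{proof}
Let $K=K(S)$ and $m=m(S+A)$. For $v\in K$ write $q_v|_{S+A}=wu_v$, where $w$ is the equation of $S$. For $v\in K\cap A$ the forms $u_v$ vanish on $A$, so they span at most $m-1$ dimensions. Hence $\dim K/K(S+A)\le m$. If $A$ is gaining, then $S+A\sub E(K)$, and all $u_v$, $v\in K$, vanish on one plane, namely $A$ or $A''$. So the bound improves to $m-1$.
\end{proof}

\begin{lemma}\label{div-lem}
Let $K\sub K(S)$, let $A\sub E(K)$ be a plane, and put $B=A+K$, $Q=\{q_v|_B\ |\ v\in K\}$, $C=(B/B\cap S)^*$. Let $\xi$ be a generic linear form vanishing on $S$. Assume that a nonzero element of $Q$ vanishes on $\ov B\cap\{\xi=0\}$. Then $B\cap S$ is a plane, and either $A$ is attached to $S$ or $Q\sub\operatorname{Sym}^2C$. In both cases, a vector of $K$ lying in all planes attached to $S$ lies in $A$.
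\end{lemma}

\begin{proof}
Put $b=b_A$. By Lemma \ref{ex-lem}, $\dim Q=b\le\dim C$. The given element vanishes on a generic $b$-dimensional subspace of $B\cap\{\xi=0\}$, so it is divisible by $\xi$. A quadric has at most two linear factors. Counting dimensions, we get $b=\dim C$, and a generic element of $Q$ is divisible by a generic element of $C$. In particular, the isotropic space $B\cap S$ is a plane. If $b=1$, then $A$ is attached to $S$.

Let $b\ge2$. The image of $Q$ in $C\otimes(B\cap S)^*$ consists of tensors of rank $\le1$. Suppose it is nonzero. Since the factor in $C$ varies, the map has the form $q\mapsto x(q)\otimes\mu$, where $x:Q\to C$ is an isomorphism and $x(q)$ divides $q$. For independent $q_i=x(q_i)\mu_i$, $i=1,2$, it follows that $x(q_1+\lambda q_2)$ divides $\mu_1-\mu_2$ for all $\lambda\ne0$ in $\ov\k$. So $Q$ has a common linear factor, contrary to Lemma \ref{ex-lem}. Thus $Q\sub\operatorname{Sym}^2C$.

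Now for each $e\in A\setminus S$, the space $(A\cap S)+\lan e\ran+\{v\in K\ |\ q_v(e)=0\}$ is a plane attached to $S$. If $v\in K$ lies in all of these, then $q_v|_A=0$, so $v\in A$.
\end{proof}

\subsection{Proof of Theorem B}

Theorem B is the first case of the following statement.

\begin{theorem}\label{chain-thm}
Let $S_0$ be a plane, or a stuck flat with $G(S_0)\ge0$. If $S_0\ne V$ and $V$ is obtained from $S_0$ by successively adding attached planes, then \eqref{goal} holds.
\end{theorem}

\begin{proof}
Every proper flat containing $S_0$ has an attached plane. Define $S_j=S_{j-1}+A_j$ and $K_j=K(S_j)$ as follows. If for some $i<j$ there is a plane $A\not\sub S_{j-1}$ attached to $S_i$ and contained in $E(K_i)$, take for $A_j$ such a plane with the least possible $i$. Otherwise take any attached plane. We prove by induction on $L\ge1$ that
\begin{equation}\label{ind}
\al-\dim\bigl(K_{L-1}\cap I(S_L)\bigr)\le\binom{m(S_L)}{2}+1 .
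\end{equation}
Restricting to $S_L$, we may assume that $S_L=V$. Put $J=K_{L-1}\cap I(V)$. If $E(K_{L-1})\neq V$, then \eqref{ind} follows from Lemmas \ref{two-lem} and \ref{G-lem}. Otherwise let $l<L$ be the least index with $E(K_l)=V$.

\medskip\noindent
{\bf Step 1}. Let $\xi$ be a generic form vanishing on $S_l$, and put
$$Y=U\cap\{\xi=0\},\qquad Z=\{v\in K_l\ |\ q_v|_Y=0\}.$$
Intersect $K_l$ with all planes containing $Z$, and let $K^c$ be a complement to $J$ in this intersection. Then
$$d:=\dim(Z\cap K^c)\ge\dim Z-\dim J .$$
Put $W=K^c\cap K_{L-1}$. By Lemma \ref{div-lem}, the forms $z$ of the hinges of $(S_l,K_l)$ span $W^*$. Choose hinges whose forms $z$ give a basis of $W^*$.

These forms have no nonzero common zero in $Z\cap K^c$. Indeed, the subspace of $K^c$ that they cut out meets $K_{L-1}$ trivially. The linear forms $u_v$ in the proof of Lemma \ref{G-lem} restrict injectively to a generic subspace of dimension $m$. Applying this to $S_{l+1},\ldots,S_{L-1}$ in turn, we see that the quadrics of our subspace restrict injectively to a generic $r$-dimensional subspace of $S_{L-1}$. The latter is a specialization of $Y$.

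So we can keep $d$ of the hinges, say $B_1,\ldots,B_d$, such that the $z_i$ are independent both on $W$ and on $Z\cap K^c$.

\medskip\noindent
{\bf Step 2}. Let $l\ge1$. For $v\in W$ write $q_v=wu_v$, where $w$ is the equation of $S_{L-1}$. We have $B_i\not\sub S_{L-1}$, and after rescaling $u_v|_{B_i}=z_i(v)y_i$.

Suppose that $A_i'\sub S_{l-1}$. If $y_i$ vanished on $K_{l-1}$, then $B_i\sub E(K_{l-1})$. Our rule would then put all the planes added at steps $l,\ldots,L$ into $E(K_{l-1})$, contrary to the choice of $l$. So $y_i|_{K_{l-1}}\neq0$, and $z_i(v)=0$ if and only if $u_v|_{K_{l-1}}=0$. Hence the number $\epsilon$ of such $i$ is at most $1$.

Let $K^\flat$ be the intersection of $K_{l-1}$ with the other $d-\epsilon$ planes $A_j'$. If there are none, intersect it with the plane added at step $l$. Then
\begin{equation}\label{flat}
\al-\dim K^\flat\le\binom{m(S_l)}{2}+1-\epsilon .
\end{equation}
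For $\epsilon=0$ this follows from the induction hypothesis. For $\epsilon=1$ and $j\ne i$, take $v\in W$ with $z_j(v)=0\neq z_i(v)$. Since $u_v$ vanishes on $A'_j$, Lemma \ref{hinge-lem} gives $K_{l-1}\cap A_j'=K_{l-1}\cap\ker y_i$. Thus $K^\flat$ has codimension $\le1$ in $K_{l-1}$, and \eqref{flat} follows from $G(S_{l-1})\ge0$.

\medskip\noindent
{\bf Step 3}. Consider these $d-\epsilon$ hinges, and put $p_j=p_{A'_j}$. If $A''_j\ne A'_j$, let $e_j=p_j$. Otherwise choose $e_j\in\ov B_j\setminus Y$. Let $P$ be the span of the $p_j$ of the second kind. For $v\in Z$ we have $q_v|_U=\xi\mu_v$, where $\mu_v$ is a fixed nonzero multiple of $z_j(v)y_j$ on $\ov B_j$. Hence the $e_j$ are independent modulo $P$.

For $v\in K^\flat$, the quadric $q_v$ is killed by the functionals $q\mapsto q(p_j)$ and, for hinges of the second kind, $q\mapsto q(p_j,e_j)$. Test these on the quadrics $\xi'\mu$, where $\xi'$ is the equation of $S_{l-1}$ in $S_l$, extended to $V$. We get $d-\epsilon+\dim P$ functionals that are independent on the quadrics vanishing on $\ov S_{l-1}$. Their rank on $\xi U^*$ is $\le\dim P$. So $d-\epsilon$ independent combinations depend only on $q|_Y$, and the map $v\mapsto q_v|_Y$ on $K^\flat$ has rank at most
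$$\binom{r+1}{2}-\binom{m(S_l)}{2}-(d-\epsilon).$$
Its kernel lies in $K_l$, by the injectivity used in Step 1, so it equals $Z$. Together with \eqref{flat} this gives $\al-\dim J\le\al-\dim Z+d\le\binom{r+1}{2}+1$.

\medskip\noindent
{\bf Step 4}. Let $l=0$. If $S_0$ is a plane, apply Step 3 with $K^\flat=S_0$, $\epsilon=0$ and any $\xi'$ not vanishing on $S_0$. This gives $\al-\dim J\le\binom{r+1}{2}$. If $S_0$ is stuck, the argument of Step 2 with $I(S_0)$ in place of $K_{l-1}$ gives $d\le1$. Since $G(S_0)\ge0$ and the quadrics of $K_0$ vanish on $\ov S_0$, we have $\al-\dim Z\le\binom{r+1}{2}-1$, and \eqref{ind} follows again.
\end{proof}

\section{Generic linear sections}

In this section and the next, $\k$ is algebraically closed of characteristic $0$ and (R) holds.

\subsection{Blocks}

We use Rado's theorem \cite{R}: subspaces $E_i$ contain linearly independent vectors $e_i\in E_i$ if and only if $\dim\sum_{i\in I}E_i\ge|I|$ for all $I$.

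\begin{definition}
A {\it configuration} is a subspace $Y=\sum\ov T_i$ of $U$, where $m(T_i)\ge1$. Its {\it blocks} are the maximal subspaces $S$ with $m(S)\ge1$ and $\ov S\sub Y$. A block is {\it closed} if, with each plane, it contains all adjacent planes.
\end{definition}

\begin{lemma}\label{block-lem}
(i) A configuration $Y=\sum\ov T_i$ has finitely many blocks $S_a$. One has $Y=\bigoplus\ov S_a$, and
\begin{equation}\label{sparse}
m\Bigl(\sum_{a\in J}S_a\Bigr)>\sum_{a\in J}m(S_a)\quad\text{for }|J|\ge2 .
\end{equation}
Each $S_a$ is a sum of some of the $T_i$, and $\ov S_a$ is the sum of the corresponding $\ov T_i$.

\noindent
(ii) Let $Y\neq U$, and let $\tilde Y$ be a generic hyperplane of $U$ containing $Y$. Then $\tilde Y$ is spanned by independently generic subspaces $\ov S_a\sub S_a$ and generic vectors of $V$. The spaces $H_a=\tilde Y+S_a$ are distinct hyperplanes, and $H_a$ is a generic hyperplane containing $S_a$, independent of $\ov S_a$.

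\noindent
(iii) If a quadric vanishes on $Y$ and on all $T_i$, then it vanishes on all blocks.
\end{lemma}

\begin{proof}
Suppose that subspaces $S_a$ and numbers $n_a$ satisfy $\sum_Jn_a\le m(\sum_JS_a)$ for all $J\neq\emptyset$. Take $n_a$ generic vectors in each $S_a$, and generic vectors of $V$ up to a total of $r+1$. By Rado's theorem they are independent, even after adding $\al-1$ generic vectors of any one $S_a$. So their span is transversal to every $S_a$. The map to the Grassmannian therefore has surjective differential, and we may take this span to be $U$.

It follows that \eqref{sparse} makes the sum $\sum\ov S_a$ direct. If $J$ is a minimal set violating \eqref{sparse}, take $n_a=m(S_a)$ for $a\in J$, and lower one of these so that $\sum_Jn_a=m(\sum_JS_a)$. We get $\sum_J\ov S_a=\ov{\sum_JS_a}$. So we can merge the $T_i$, without changing $Y$, until \eqref{sparse} holds.

Let $S_a$ be the resulting family, and let $0\ne\ov T\sub Y$. Adjoin $T$ and merge again. For each new member $S'$, the space $\ov S'$ is a sum of some $\ov S_a$, so $S'$ is one of the $S_a$ by \eqref{sparse}. This proves (i) and the first assertion of (ii).

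By \eqref{sparse} and Rado's theorem, the spanning vectors of $\tilde Y$ not chosen in $S_a$ are independent modulo $S_a$, and remain so after adding a generic vector of another block. So $H_a$ is a hyperplane containing no other block. Hence the map sending these vectors to $H_a$ has surjective differential, which proves (ii).

For (iii), let $\ov S_a\sub W\sub W^+\sub S_a$, where $W=\{h=0\}$ is a hyperplane in $W^+$ on which the quadric vanishes. Write the quadric on $W^+$ as $h\mu$. For $T_i\sub S_a$ we have $\ov S_a+(T_i\cap W^+)=W^+$. So $\mu$ vanishes on the spaces $T_i\cap W^+$, and these span $W^+$. Now induct on $\dim W$.
\end{proof}

\subsection{Quadrics vanishing on a hyperplane}

\begin{prop}\label{key-prop}
Let $Y\neq U$ be a configuration with at most one non-closed block, and let $K\sub K(S_a)$ for all blocks. Let $A\sub E(K)$ be a plane. If $q_v$ vanishes on $\tilde Y\cap(A+K)$ for some $v\in K\setminus A$, then $A$ is attached to a non-closed block.
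\end{prop}

\begin{proof}
Put $B=A+K$, $b=b_A$ and $Q=\{q_v|_B\ |\ v\in K\}$. Then $f|_B=\sum_{i=1}^b z_iq_i$ for a basis $q_i$ of $Q$. By Lemma \ref{ex-lem} and (R):
\begin{enumerate}
\item[(a)] no $i$ independent elements of $Q$ vanish on a subspace of codimension $<i$;
\item[(b)] $Q$ contains no nonzero square;
\item[(c)] if $Q$ vanishes on a plane $A^\circ\sub B$, then no $e\in B\setminus A^\circ$ satisfies $q(A^\circ,e)=0$ for all $q\in Q$.
\end{enumerate}
Each $B\cap S_a$ is isotropic. Hence $\ov B\not\sub\tilde Y$, the space $\Lambda=\tilde Y\cap B$ has dimension $b$, and $B/\Lambda=V/\tilde Y$. Choose $0\ne q\in Q$ vanishing on $\Lambda$ and depending rationally on the parameters of Lemma \ref{block-lem}(ii). Its polar form induces a map $\hat q:\Lambda\to(B/\Lambda)^*$. Let $\mu$ be the rank and $X$ the kernel of $\hat q$.

First order deformations of $\tilde Y$ are the maps $\phi:\tilde Y\to V/\tilde Y$ with $h_a\phi(\ov S_a)=0$. Here $h_a$ is the equation of $H_a$, normalized to be $1$ at a fixed vector of $U\setminus\tilde Y$. Differentiating $q|_\Lambda=0$, we see that the quadrics $x\mapsto\lan\hat qx,\phi x\ran$ on $\Lambda$ lie in $Q|_\Lambda$, which has dimension $\le b-1$.

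Arbitrary maps $\phi:\Lambda\to V/\tilde Y$ would give all quadrics vanishing on $X$, a space of dimension $\mu b-\binom\mu2$. The annihilator $\Gamma$ of the allowed maps consists of those tensors $\sum y_a\otimes h_a$, $y_a\in\ov S_a$, that lie in $\Lambda\otimes(V/\tilde Y)^*$. It embeds in $\Lambda$ via $\sum y_a$.

\medskip\noindent
{\bf Case 1}: $\mu=0$. Then $\ov B$ meets the kernel of $q$ in dimension $\ge b$. For a fixed quadric of rank $\ge2$, this is a condition of codimension $\ge b$ on $\ov B$. Since $\ov B$ is generic and $\dim\mathbb PQ=b-1$, this contradicts (b).

\medskip\noindent
{\bf Case 2}: $\mu=1$. Let $h$ span the image of $\hat q$. By the dimension count, $\Gamma$ contains a tensor $y\otimes h\neq0$. Since the $H_a$ are distinct, $y\in\ov S_a$ and $h$ is proportional to $h_a$ for some $a$. Thus $B\cap S_a$ is a plane, and $q$ vanishes on $\Lambda+(B\cap S_a)=H_a\cap B$. As $H_a$ is generic, the proof of Lemma \ref{div-lem} applies. By (c), $A$ is attached to $S_a$. The planes $A',A''$ of the hinge show that $S_a$ is not closed.

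\medskip\noindent
{\bf Case 3}: $\mu\ge2$. The dimension count forces $\mu=2$, $\dim\Gamma=b$ and $Q|_X=0$. So $\Lambda\sub Y$ is stable under the operators $\sum y_a\mapsto\sum h_a(e)y_a$, $e\in V$, and hence $\Lambda=\bigoplus(\Lambda\cap\ov S_a)$. After renumbering, $\Lambda$ has a basis $p_1,\ldots,p_b$ of independent generic vectors of the planes $A_a=B\cap S_a$. No two of these planes are adjacent, by \eqref{sparse}. We reach a contradiction in each of three subcases.

\quad 3.a. Let $b=2$. Then $A_1+A_2=B$ and $Q\sub\lan x_1,x_2\ran\lan y_1,y_2\ran$, where the $x_i$ define $A_1$ and the $y_i$ define $A_2$. This pencil has a member of the form $x_1y_1$, for suitable bases, and modulo $x_1$ it is spanned by some $x_2y$. The plane $\{x_1=y=0\}$ is adjacent to both $A_1$ and $A_2$. This is impossible, since one of $S_1,S_2$ is closed.

\quad 3.b. Let $b\ge3$, and suppose that a generic $x\in X$ has at least two nonzero coordinates. Then $\phi(x)$ is arbitrary, so the spaces $X$ sweep out an irreducible cone $W\sub B$ of codimension $\le2$ on which $Q$ vanishes. By Bertini's theorem $W\cap\ov B$ is irreducible. It lies in the nonzero reducible quadric $q|_{\ov B}$, hence in a hyperplane. Generic linear sections of a nondegenerate irreducible variety are nondegenerate, so $W$ lies in a hyperplane $B'$. Now either $W$ is linear or $\dim Q|_{B'}\le1$. Both contradict (a).

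\quad 3.c. Otherwise $b=3$ and, say, $X=\lan p_3\ran$. Suppose that $q$ spans the space of elements of $Q$ singular at $p_3$. Then $q$ depends only on $p_3$, so $q(A_1,A_2)=0$. Hence $\hat qp_1$ vanishes on both $H_1$ and $H_2$, contrary to $p_1\notin X$.

So the polar maps $Q\to(B/A_3)^*$ at the points of $A_3$ all have rank $\le1$. They form a linear space, so they have a common image line or a common $2$-dimensional kernel. The first contradicts (c). In the second case we get a pencil of quadrics on $B/A_3$ vanishing on the image of $A_1$. This image has dimension $\ge2$, which contradicts (a).
\end{proof}

\section{Cubics with reduced sections}

\subsection{Generated flats}

A {\it book} is a sum of planes containing a common subspace $R$ of dimension $\al-1$. A {\it move} adds to a flat $S$ either an attached plane, or a book $T$ such that $S\cap T$ contains a plane. A flat is {\it generated} if it is obtained from a plane by moves. A move from $S$ induces a possibly trivial move from every larger flat.

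\begin{lemma}\label{book-lem}
Moves do not decrease $G$. If $V$ is generated, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Let $T\not\sub S$ be a book, let $A_0\sub S\cap T$ be a plane, and put $c=\dim(S+R)/S$ and $K=K(S)\cap R$. Since $K(S)+(R\cap S)$ is isotropic, $\dim K(S)/K\le c+1$. Since $T\sub E(R)$, the quadrics $q_v$, $v\in K$, vanish on $A_0+R$.

Pass from $S$ to $S+T$ by adding $c$ vectors of $R$ and then planes of the book, and count as in Lemma \ref{G-lem}. A step of the first kind cuts $K$ by at most $m-2$ dimensions, and a step of the second kind by at most $m-1$. There is at least one step, so $G(S+T)\ge G(S)$.

Now suppose that $V$ is generated from a plane. We can reach $V$ by adding gaining planes whenever possible, and books only when no plane is attached. A plane is stuck, by (R). Let $S\ne V$ be the last stuck flat in the sequence. If the next move adds an attached plane, apply Theorem \ref{chain-thm}.

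Otherwise $S$ has no attached planes, and the next move adds a book $T$. Keep the notation above, let $Y$ be a generic hyperplane of $U$ containing $\ov S$, and put $Z=\{v\in K\ |\ q_v|_Y=0\}$. By Lemma \ref{div-lem}, $Z\sub I(S+T)$. All later moves add gaining planes. Applying the same lemma to $K\cap I(S')$ for the successive flats $S'$, we get $Z\sub I(V)$. The quadrics of $K$ vanish on $\ov S$ and on $Y\cap(A_0+R)$, which has dimension $\ge c-1$ modulo $\ov S$. With $m=m(S)$ this gives
$$\kappa\le\binom{m+1}{2}-1+(c+1)+\binom{r+1}{2}-\binom{m+1}{2}-(c-1)=\binom{r+1}{2}+1.\qedhere$$
\end{proof}

From now on we assume that $V$ is not generated. Let $G_0\ge0$ be the maximum of $G$ over generated flats. It is attained at a flat $S_0\ne V$ with no attached planes.

\subsection{Construction of a hyperplane}

A {\it state} is a pair $(Y,K)$ as in Proposition \ref{key-prop}. For a state put $y=\dim Y$,
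$$Z=\{v\in K\ |\ q_v|_Y=0\},\qquad g=(\dim E(K)-\al)+\binom y2-(\al-\dim Z).$$
We start from $(\ov S_0,K(S_0))$, for which $g\ge G_0$, and enlarge $Y$ until $y=r$. Each step replaces $K$ by a subspace $K^+\sub K\cap A$ for some plane $A$, so $E(K^+)\supset E(K)+A$. Let $\delta$ be the change of $g$ in the step, computed with $E(K)+A$ in place of $E(K^+)$. We will always have $\delta\ge0$. A plane $A$ is {\it new} at a step $Y\sub Y^+$ if $p_A\in Y^+\setminus Y$.

The steps are grouped in rounds. A round begins when all blocks are closed and $y<r$. It consists of an opening step followed by growth steps.

\medskip\noindent
{\bf Opening step}. As long as some plane $A\not\supset K$ has $b_A\le0$, replace $K$ by $K\cap A$. This does not decrease $g$. If now $p_A\in Y$ for all $A$, then $K\sub I(V)$ and $\kappa\le r+\binom y2$, so we are done.

Otherwise consider the planes with $p_A\notin Y$. For these $\ov B_A\not\sub Y$, since either $B_A=A$ or $B_A$ is not isotropic. Choose one for which $Y^+=Y+\ov B_A$ has the least dimension, say $y+s+1$. Then $b=b_A\ge s$. Let $\Lambda$ be a generic hyperplane of $Y^+$ containing $Y$. The quadrics on $\Lambda$ vanishing on $Y$ and on $\Lambda\cap B_A$ form a space of dimension $s(y+s-b)$.

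If $Y^+=U$, then $s\ge1$ and $E(K\cap A)=V$. By Proposition \ref{key-prop}, the vectors $v\in K\cap A$ with $q_v|_\Lambda=0$ lie in $I(V)$. So we are done, because
$$\kappa\le r+\binom y2+b+s(y+s-b)=\binom{r+1}{2}+\binom{s+1}{2}-(s-1)b\le\binom{r+1}{2}+1 .$$

Otherwise let $S$ be the block of $Y^+$ containing $B_A$, and put $K^+=K\cap A\cap K(S)$. By Lemma \ref{block-lem}, the other blocks of $Y^+$ are blocks of $Y$, we have $S\sub E(K)$, and $Z^+=\{v\in K\cap A\ |\ q_v|_{Y^+}=0\}$. Counting the quadrics on $Y^+$ that vanish on $Y$ and $\ov B_A$ gives $\delta\ge sb-\binom{s+1}{2}\ge0$.

If there are no new planes, then $S$ is closed and the round ends. Otherwise every new plane $A$ has $B_A=A+K\sub S$, so $Y+\ov B_A=Y^+$ by minimality. In this case we perform the step with a new plane. Then $K^+=K\cap K(S)$, whichever new plane is used.

For $v\in Z$ with $q_v|_\Lambda=0$, write $q_v|_{Y^+}=\lambda\mu_v$, where $\lambda$ defines $\Lambda$. Let $N\sub Y^+$ be the common kernel of the $\mu_v$. By Proposition \ref{key-prop}, these $v$ lie in every new plane $A$. Hence, for every new $A$,
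$$\ov B_A\sub N,\qquad \delta\ge\dim N-1+sb_A-\binom{s+1}{2}-\dim Z/(Z\cap A).$$
In particular,
\begin{equation}\label{open}
\begin{gathered}
\delta\ge\dim N-2,\text{ with equality only if}\\
s\ge1\text{ and }B_A=A+Z\text{ for all new }A .
\end{gathered}
\end{equation}
For a plane $A\sub S$, let $F(A)$ be the largest flat generated from $A$ inside $S$. Choose a new plane $A_0$ with $\dim F(A_0)$ maximal, call it the {\it root} of the step, and put $F=F(A_0)$.

\medskip\noindent
{\bf Growth step}. Suppose that $y<r$ and that the block $S\supset F$ is not closed. If no plane is attached to $F$, replace $F$ by $F(A)$ for a plane $A\sub S$ that has an adjacent plane outside $S$. Now choose a plane $A$ attached to $F$, gaining if possible. It is attached to $S$, and $p_A\notin Y$ by \eqref{sparse}.

We arrange that $K\sub A$. If $A\not\sub E(K)$, replace $K$ by $K\cap A$. This lowers $\dim Z$ by at most $1$ and raises $\dim E(K)$. If $A\sub E(K)$ and $K\not\sub A$, replace $A$ by the plane $A''$ of the hinge, which does not change $F+A$. Call the resulting plane $A_0$ the root of the step.

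Put $Y^+=Y+\lan p_{A_0}\ran$, let $S^+\supset S+A_0$ be its block, and put $K^+=K\cap K(S^+)$. Replace $F$ by the largest flat generated from $F+A_0$ inside $S^+$. Define $N$ as above, with $\Lambda=Y$. Then
\begin{equation}\label{grow}
p_{A_0}\in N,\qquad\delta\ge\dim N-1 .
\end{equation}
A new plane $A\supset Z$ has $p_A\in N$. By Proposition \ref{key-prop}, a new plane $A\not\supset Z$ belongs to a hinge of $(S,K)$, and then $p_{A''}\in N$.

\subsection{Proof of Theorem A}

Consider the final state, with $y=r$. If $E(K)\ne V$, then $E(K)$ is a hyperplane and is the only block. Lemma \ref{two-lem} gives $\kappa\le(r-1)+\binom r2+2$, as required. So let $E(K)=V$. Put $J=K\cap I(V)$ and $d=\dim Z-\dim J$. Since
$$\kappa\le\al-\dim Z+d=\binom{r+1}{2}-g+d,$$
it remains to prove that $d\le g+1$. We may assume that $d\ge1$. By Proposition \ref{key-prop}, there is then a non-closed block $S$, and $Z$ lies in every plane not attached to $S$.

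Number the steps of the last round $0,1,2,\ldots$. Let $Z_l,N_l,\delta_l$ be the data of step $l$, with $Z_l$ taken just before $Y$ is enlarged, and let $F_l$ be the flat $F$ after that step. A plane that is new at step $l$ has {\it level} $l$. Let $K_0$ be the space $K$ just before $Y$ is enlarged at step $0$.

\begin{claim}
There are a $d$-dimensional space $W\sub K$ and a linear map $\pi:S\to W^*$ with the following properties. For $d$ hinges of $(S,K)$, the spaces $\pi(A')$ are independent lines, and $A'\cap\ker\pi\sub A''$. Moreover, $\pi(K_0)=0$ unless $E(K_0)\sub S$.
\end{claim}

\begin{proof}
Intersect $K$ with all planes not attached to $S$, and let $K^c$ be a complement to $J$ in this intersection. The forms $z$ of the hinges span the dual of $K^c$. We have $\dim Z\cap K^c\ge d$, and $q_v(\ov S,Y+S)=0$ for $v\in Z$. By Lemma \ref{block-lem}(ii) and semicontinuity, for every hyperplane $H\supset S$ and every $m(S)$-dimensional $Y'\sub S$, there is a $d$-dimensional $W\sub K^c$ with $q_v(Y',H)=0$ for $v\in W$.

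Let $e\notin S$ be a vector in a plane attached to $S$. Then $S+\lan e\ran$ contains an attached plane containing $K$, so the forms $q_v(\cdot,e)|_S$, $v\in K$, span at most $m(S)$ dimensions. For general $Y'$, and finitely many such $e\in H$, we therefore get $q_v(S,e)=0$ for $v\in W$.

If these vectors $e$ did not span $V/S$, we could take $H$ containing all of them. Then all forms $z$ would vanish on $W$, which is impossible. So choose a basis of $V/S$ among them, and let $H=\{w=0\}$, where $w$ belongs to the dual basis. If $E(K_0)\not\sub S$, choose $w$ nonzero on $E(K_0)$. Define $\pi$ by
$$q_v(x,e)=\pi(x)(v)\,w(e)\qquad(x\in S,\ e\in V,\ v\in W).$$
For a hinge with $z|_W\neq0$, the map $\pi|_{A'}$ is a nonzero multiple of $y|_{A'}\cdot z|_W$. This gives the first property. The second follows by taking $e\in E(K_0)$.
\end{proof}

If $A\sub S$ is a plane and $\pi(A)$ is a line, we call this line the {\it direction} of $A$. We define {\it active} planes recursively. A plane $A$ with a direction is active if there is a plane $A''\neq A$ containing $A\cap\ker\pi$ such that either $A''\not\sub S$, or $A+A''$ contains an active plane with the same direction. We need two facts.

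\begin{enumerate}
\item[(I)] If $F\sub S$ contains an active plane, then it contains one with the same direction whose $A''$ is not in $F$. This follows from the recursion. So active planes do not lie in closed blocks, and they all have a level. Also, a flat $F_l$ containing an active plane is never discarded. If it contains two with different directions, then $I(F_l)\sub\ker\pi$, so it has a gaining plane.

\item[(II)] Let $A_i$ be planes with independent directions. If $0\ne\ov T\sub\sum\ov A_i$, then $T$ lies in a book formed by at least $m(T)$ of the $A_i$. Indeed, by Lemma \ref{block-lem}, $T$ lies in a sum of $j$ of the $A_i$ having $m=j$, and the kernel of $\pi$ on this sum has dimension $\al-1$.
\end{enumerate}

Choose $d$ active planes with independent directions and the least possible sum of levels. Let $n_l$ of them have level $l$.

\begin{claim}\label{good-claim}
If $\pi(Z_l)=0$, then $n_l\le\delta_l+1$. In the case of equality, $F_l$ contains a chosen plane of level $l$.
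\end{claim}

\begin{proof}
Let $l\ge1$, and let $A$ be a chosen plane of level $l$. If $A\supset Z_l$, put $A^*=A$. Otherwise $\pi$ has rank one on the hinge $A+Z_l$. If $\pi(A'')=0$, then $A'$ is active, with the same direction and a lower level, which is impossible. So $A^*=A''$ has the same direction as $A$.

The vectors $p_{A^*}\in N_l$ are independent, so $n_l\le\dim N_l\le\delta_l+1$. In the case of equality, (II) and \eqref{grow} put the root in a book formed by some of the $A^*$. This book lies in $F_l$, and so do the corresponding planes $A$.

For $l=0$ the same argument applies, with $A^*=A$, unless equality holds in \eqref{open}. Assume that it does, and let $A_1,\ldots,A_{n_0}$ be the chosen planes of level $0$, with $n_0\ge1$. Then $\pi$ has rank one on $B_i=B_{A_i}$, and $T_i=B_i\cap\ker\pi$ has $m(T_i)=b_{A_i}\ge1$. Since $\ov B_i\sub N_0$, we get $n_0\le\dim N_0-1=\delta_0+1$.

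In the case of equality, all $T_i$ are one space $T$ with $m(T)=1$, and the root lies in $\sum B_i$. We claim that the $A_i$ form a book. We may assume that $n_0\ge2$, so $K\sub B_1\cap B_2=T$. Here $b_{A_i}=s=1$, so $\ov B_i\cap Y=0$. Hence $T$ is not a plane, for otherwise $Y+\ov T$ would contradict the minimality of $Y^+$.

The nonzero cubic $f|_T$ is the product of the equation of $A_i\cap T$ and a $K$-invariant quadric. So it has only one linear factor not vanishing on $K$, and all $A_i\cap T$ coincide, as claimed. Now $\sum A_i$ is a hyperplane in $\sum B_i$, so the root lies in $F(A_1)$. By the choice of the root, $F_0=F(A_1)$.
\end{proof}

\begin{claim}\label{bad-claim}
Suppose that $t$ is the last level with $\pi(Z_t)\neq0$. Let $\sigma$ be the minimum of $2$ and the number of chosen planes in $F_t$. Then $\sum_{l\le t}(n_l-\delta_l)\le1+\sigma$.
\end{claim}

\begin{proof}
Let $t=0$. We have $n_0\le\dim N_0\le\delta_0+2$. If both are equalities, then $s\ge1$, and (II) applied to $B_{A_0}$, for the root $A_0$, gives $\sigma=2$.

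Let $t\ge1$. Planes of level $<t$ contain $Z_t$, and at most one chosen plane contains $Z_t$. So we may assume that some chosen plane $A$ of level $t$ does not contain $Z_t$. We first show that
\begin{equation}\label{spare}
\sigma+\sum_{l<t}\delta_l\ge1 .
\end{equation}
Pass from $A$ to the plane $A'$ of its hinge, and repeat, until we reach a plane $A^*$ of level $l<t$ with $p_{A^*}\in N_l$. If $\delta_l=0$, then $N_l=\ov{A^*}$, or $l=0$ and $N_0=\ov B_{A^*}$ has dimension $2$. So $A^*$ is equal or adjacent to the root, and $A^*\sub F_l$. Since $A^*$ is joined to $A$ by adjacent planes, $F$ is not discarded before step $t$, and $A\sub F_t$. This proves \eqref{spare}.

Every chosen plane of level $\le t$ meets $Z_t$ in codimension $\le1$. Hence $\dim\pi(Z_t)\le2$. If it equals $2$, then all their directions lie in $\pi(Z_t)$, and \eqref{spare} suffices.

If it equals $1$, then all but at most one of these planes have level $t$ and meet $Z_t$ exactly in $Z_t\cap\ker\pi$. Their vectors $p_A$ lie in the common kernel $N^+\supset N_t$ of the $\mu_v$, $v\in Z_t\cap\ker\pi$, and $\dim N^+\le\delta_t+2$. If they do not span $N^+$, then \eqref{spare} suffices. If they do, then by (II) the root lies in a book formed by some of them. The root contains $Z_t$, so this book has at least two of them, and $\sigma=2$.
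\end{proof}

If there is no such $t$, put $t=-1$ and $\sigma=0$. If $t\ge0$, then $E(K_0)\sub S$. All planes used in the last round lie in $S$, while finally $E(K)=V$. So in this case $g$ grows by more than $\delta$ at some step. Let $\tau$ be $\sigma$ plus the number of levels $l>t$ with equality in Claim \ref{good-claim}. In both cases, Claims \ref{good-claim} and \ref{bad-claim} give
$$d\le g-G_0+\tau .$$

It remains to see that $\tau\le G_0+1$. Let $\tau\ge2$. By (I), once $F$ contains two chosen planes, it always has a gaining plane. So at least $\tau-2$ growth steps added gaining planes to $F$, and one more can be added at the end. By Lemmas \ref{G-lem} and \ref{book-lem}, the result is a generated flat with $G\ge\tau-1$. Hence $\tau\le G_0+1$, and Theorem A is proved. \qed

\subsection{Sharpness}\label{sharp-sec}

By \cite[Proposition 3.3]{PW}, the cubic
$$f=\sum_{0\le i<j\le r}x_ix_jy_{ij}$$
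has slice rank $r$ and $\dim L_f=\binom{r+2}{2}$. It satisfies the hypothesis of Theorem B, with $P_i=\lan x_j\ |\ j\ne i\ran$.

It also satisfies (R). Indeed, the flags $P'\sub P$ of dimensions $r-1$ and $r$ with $f\in(P')+(P)^2$ form a projective variety. It is stable under the torus $x_i\mapsto t_ix_i$, $y_{ij}\mapsto(t_it_j)^{-1}y_{ij}$, whose weights are distinct. If it were nonempty, it would contain a coordinate flag. The monomials of $f$ are squarefree, so we would get $f\in(P')$, a contradiction.

\section{Cubics of rank $3$}

\begin{theorem}\label{rk3-thm}
Over any field, $c(3)=10$.
\end{theorem}

\begin{proof}
The lower bound is the example above. For $r\le2$ the inequality \eqref{goal} is in \cite{KP}. So we may assume that $V$ is a flat and $r=3$, and we must show that $\kappa\le7$.

\medskip\noindent
{\bf Case 1}. Some two planes are adjacent. Let $S$ be their sum. If a plane is attached to $S$, then we get a hyperplane, to which a further plane is attached, and Theorem \ref{chain-thm} applies.

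Otherwise take a plane $A\not\sub S$, so that $S+A=V$, and put $K=K(S)\cap A$. By Lemmas \ref{G-lem} and \ref{ex-lem}, $\al-\dim K\le2+2$. Let $Y$ be a generic hyperplane of $U$ containing $\ov S$. The map $v\mapsto q_v|_Y$ on $K$ has rank $\le6-3$, and its kernel lies in $I(V)$ by Lemma \ref{div-lem}. So $\kappa\le7$.

\medskip\noindent
{\bf Case 2}. No two planes are adjacent, but some $A_1+A_2$ is a hyperplane $H$. The quadrics on $H$ vanishing on $A_1$ and $A_2$ form a $4$-dimensional space, so $\al-\dim K(H)\le2+4$. By Lemma \ref{hinge-lem}, every plane contains $K(H)$. So $\kappa\le6$.

\medskip\noindent
{\bf Case 3}. Any two elements of $\PP_f$ meet trivially. If there are at most two of them, then $\dim L_f\le6$. Otherwise we apply \cite[Lemma 4.1]{PW}: a cubic of slice rank $3$ with three such elements depends on at most $9$ variables. So $\dim L_f\le9$.
\end{proof}

\end{document}
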